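# Skew braces of size $np^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\nmid n$ be an odd prime. Crespo, Gil-Muñoz, Rio and Vela determined the skew braces of size $np$ with normal Sylow $p$-subgroups from the skew braces of size $n$. We do the same for size $np^2$, and for size $np^k$ with cyclic Sylow $p$-subgroup. For every $n$ we give a complete, irredundant list and a counting formula. It follows that, for $p>n$, the number of skew braces of size $np^2$ is a polynomial in $p$ of degree at most one on each residue class modulo $2n$. We compute this number for sizes $p^2q^2$ and $6p^2$.

## 1. Previous results

A *skew brace* is a set $B$ with two group structures $B_+$ and $B_\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. The maps $\lambda_a(b)=-a+a\circ b$ give an action of $B_\circ$ on $B_+$. Let $s(N)$ be the number of isomorphism classes of skew braces of size $N$.

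Let $p\nmid n$ be an odd prime such that every group of order $np$ has a normal Sylow $p$-subgroup. Crespo, Gil-Muñoz, Rio and Vela [CGRV] proved that each skew brace of size $np$ is built, in one of two ways, from a skew brace of size $n$ and two characters. They deduced a counting formula and computed $s(12p)$. Kohl [Ko] had studied Hopf–Galois structures in the same setting.

The strongest later result I know is due to Crespo [Cr1]. She considers skew braces of size $mn$, $\gcd(m,n)=1$, whose ideal of size $m$ has abelian additive group. She describes them by a system of functional equations, together with an isomorphism criterion. She solves the system when the ideal is a trivial cyclic brace of prime power size. She also solves it for size $p^2q^2$, with $p>q$ odd, when the Sylow $p$-subgroup is cyclic. For size $p^2q^2$ with abelian additive group, see [Cr2] and the references in [Cr1].

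Damele [Da] proved that Hall ideals have complements, and [NY, Le] develop general theories of abelian extensions. Complete classifications in size $np^2$ are known for $n=1$ [Ba] and for $n$ prime [AB, CCD, Cr3]. Size $p^kq$ with cyclic Sylow $p$-subgroup is studied in [AP]. Individual values of $s(N)$ were found by computer in [GV, BNY].

This paper solves the case $np^2$ for every $n$, including the non-cyclic case. That case has two features absent from size $np$: one-parameter families, and irreducible representations of degree two.

## 2. New results

Throughout, $p$ is an odd prime, $Q$ is a skew brace of size $n$ with $p\nmid n$, and $A=\operatorname{Aut}(Q)$. An *extension* of $Q$ is a surjective homomorphism of finite skew braces $B\to Q$ whose kernel $I$ has $p$-power order. Two extensions are *equivalent* if they are isomorphic over $Q$.

A skew brace $B$ of size $np^k$ is an extension of some $Q$ exactly when $B_+$ and $B_\circ$ both have a normal Sylow $p$-subgroup. Indeed, the Sylow subgroup of $B_+$ is then $\lambda$-invariant, so it is also the Sylow subgroup of $B_\circ$, and so it is an ideal. Isomorphisms preserve this ideal. Hence **the isomorphism classes of such $B$ with quotient $Q$ are the $A$-orbits of equivalence classes of extensions.**

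Let $\mathbb K=\overline{\mathbb F}_p$, with Frobenius $F$. Put
$$X=\operatorname{Hom}(Q_\circ,\mathbb K^\times),\qquad Y=X\cap\operatorname{Hom}(Q_+,\mathbb K^\times).$$
Then $X^F$ and $Y^F$ consist of the characters with values in $\mathbb F_p^\times$. We also regard $\mathbb F_p^\times$ as a subgroup of $(\mathbb Z/p^k)^\times$.

A *representation* of $Q$ is a vector space $M$ with two representations $\alpha,\beta$ of $Q_\circ$ such that $\sigma_a=\alpha_a\beta_a^{-1}$ is a representation of $Q_+$. Equivalently, $(a,b)\mapsto\sigma_a\beta_b$ is a representation of
$$\Lambda=Q_+\rtimes_\lambda Q_\circ .$$
This is the notion used in [LV, KT]. We write $M_\alpha,M_\beta$ for the two $Q_\circ$-modules, and $M'=\sum_a(\sigma_a-1)M$.

A *linear datum* $(M,V,u,v)$ consists of a representation $M$ of $Q$, a representation $V$ of $Q_\circ$, and $Q_\circ$-maps $u:V\to M_\alpha$ and $v:V\to M'_\beta$ with $u+v$ bijective.

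The one-dimensional representations over $\mathbb K$ are the pairs $L=(\alpha,\beta)\in X^2$ with $\alpha\beta^{-1}\in Y$. Write $\tau\in L$ if $\tau\in\{\alpha,\beta\}$. We show in Section 5 that the one-dimensional linear data are indexed by
$$E=\{(L,\tau):\tau\in L\},$$
and that $u+v$ determines $u$ and $v$ whenever $M$ is a sum of one-dimensional representations.

**Theorem A (classification).** *Every extension of $Q$ whose kernel has size $p^2$, or has additive group $\mathbb Z/p^k$ with $k\ge1$, is equivalent to exactly one of those below. In each case $B=M\times Q$ and*
$$(m,a)+(m',b)=(m+\sigma_am',\,a+b),\qquad (m,a)\circ(m',b)=(\mu,\,a\circ b).$$

**(1) Cyclic kernel.** *Here $M=\mathbb Z/p^k$ and*
$$\mu=\sigma_b^{\epsilon}m+\sigma_a^{\epsilon}\chi_am'+p^jmm'.$$
*The parameters are $1\le j\le k$, $\sigma\in Y^F$, $\chi\in X^F$ and $\epsilon\in\{0,1\}$, with $\chi=1$ if $j<k$, and $\epsilon=0$ if $\sigma=1$.*

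**(2) Non-trivial brace on $\mathbb F_p^2$ as kernel.** *Here $M=\mathbb F_p^2$ and*
$$\begin{aligned}\mu_1&=\sigma_b^{\epsilon_1}m_1+\sigma_a^{\epsilon_1}\chi_am_1',\\ \mu_2&=\sigma_b^{\epsilon_2}m_2+\sigma_a^{\epsilon_1}\chi_a^2m_2'+\chi_am_1m_1'+\tfrac12(\sigma_b^{\epsilon_1}-\sigma_b^{\epsilon_2})\sigma_a^{-\epsilon_1}m_1^2.\end{aligned}$$
*The parameters are $\sigma\in Y^F$, $\chi\in X^F$ and $\epsilon_1,\epsilon_2\in\{0,1\}$, with $\epsilon_1=\epsilon_2=0$ if $\sigma=1$.*

**(3) Trivial brace $\mathbb F_p^2$ as kernel.** *Here*
$$\mu=\alpha_am'+\alpha_a(u+\sigma_bv)(u+v)^{-1}\alpha_a^{-1}m,$$
*where $(M,V,u,v)$ is a two-dimensional linear datum over $\mathbb F_p$, taken up to isomorphism. These correspond bijectively to the $F$-fixed isomorphism classes over $\mathbb K$. The classes over $\mathbb K$ are the following, each listed once.*

- **I.** *Direct sums of two one-dimensional data, indexed by multisets of size two in $E$.*
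- **II.** *$M=L_1\oplus L_2$, $V=\tau_1\oplus\tau_2$ and $u+v=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, where $L_1\ne L_2$, $\tau_1\ne\tau_2$, $\tau_1,\tau_2\in L_1$ and $\tau_2\in L_2$.*
- **III.** *$M=(\tau_1,\tau_2)\oplus(\tau_2,\tau_1)$, $V=\tau_1\oplus\tau_2$, $u=1$ and $v=\left(\begin{smallmatrix}0&t\\1&0\end{smallmatrix}\right)$. The parameters are $t\in\mathbb K\setminus\{0,1\}$ and a two-element set $\{\tau_1,\tau_2\}\subseteq X$ with $\tau_1\tau_2^{-1}\in Y$.*
- **IV.** *$M$ is irreducible, with a decomposition $M=U\oplus W$ in which $U$ is $\alpha$-invariant and $W\subseteq M'$ is $\beta$-invariant. Here $V=U_\alpha\oplus W_\beta$, and $u,v$ are the projections. Each $M$ has one, two or six such decompositions.*
- **V.** *$M$ is irreducible with $\sigma\ne1$, $V=M_\alpha$, $u=1$, and $v=S$ is an isomorphism $M_\alpha\to M_\beta$ with $S^2\ne1$. For given $M$, all such $S$ are proportional and $S^2$ is scalar.*

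*The group $A$ acts by precomposition on the characters and representations, and leaves the other parameters unchanged.*

Part (1) with $k=1$ is the main theorem of [CGRV].

To state the counting formula, take $\phi\in A$ and define:

- $x$ and $y$, the numbers of elements of $X$ and of $Y$ fixed by both $F$ and $\phi$;
- $e=x(2y-1)$;
- $d$, the number of elements of $E$ whose $\langle F,\phi\rangle$-orbit has at most two elements.

Write $\langle\,\cdot\,\rangle_A$ for the average over $\phi\in A$. Let $c$ be the number of $A$-orbits of $F$-stable sets $\{\tau_1,\tau_2\}$ as in III. Let $r$ be the number of $A$-orbits of $F$-fixed classes of types IV and V.

**Theorem B (counting).**

1. *The number of skew braces that are extensions of $Q$ with $I_+\cong\mathbb Z/p^k$ is $\langle(x+k-1)(2y-1)\rangle_A$.*
2. *The number of skew braces of size $np^2$ that are extensions of $Q$ is*
$$s(Q,p)=w+(p-2)c+r,\qquad w=\Big\langle 2y-1+2ye+\frac{e^2+d}2\Big\rangle_A .$$
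*If $n$ is odd, then $r=0$. If $\gcd(n,p^2-1)=1$, then $s(Q,p)=4$.*
3. *On each residue class modulo $2n$, $s(Q,p)$ is a polynomial in $p$ of degree at most one. The same holds for $s(np^2)$ on the set of odd primes $p\nmid n$ for which all groups of order $np^2$ have a normal Sylow $p$-subgroup. This set contains every odd prime $p>n$.*

**Theorem C (explicit numbers).** *For primes $p>q>2$ we have $s(p^2q^2)=\kappa_1(p-2)+\kappa_0$, with the values below. Here $\delta=1$ if $q\equiv1\pmod 4$, and $\delta=0$ otherwise.*

| Condition | $\kappa_1$ | $\kappa_0$ |
|---|---|---|
| $q\nmid p^2-1$ | $0$ | $16$ |
| $q\parallel p+1$ | $(q+5)/2$ | $q^2+\frac{13q+41}2+\delta$ |
| $q^2\mid p+1$ | $(q+7)/2$ | $4q^2+7q+20+\delta$ |
| $q\parallel p-1$ | $(q+1)(q+3)/2$ | $6q^4+10q^3+22q^2+\frac{41q+69}2+\delta$ |
| $q^2\mid p-1$ | $(3q^2+3q+4)/2$ | $2q^6+4q^5+8q^4+\frac{33q^3+43q^2}2+21q+36+\delta$ |

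*For primes $p\ge5$,*
$$s(4p^2)=\begin{cases}10p+661&p\equiv1\pmod4,\\ 8p+333&p\equiv3\pmod 4,\end{cases}\qquad s(6p^2)=\begin{cases}19p+2018&p\equiv1\pmod{12},\\ 11p+346&p\equiv5\pmod{12},\\ 19p+2019&p\equiv7\pmod{12},\\ 11p+345&p\equiv11\pmod{12}.\end{cases}$$

With the known value $s(36)=400$ (see [CGRV]), this determines $s(p^2q^2)$ for all distinct primes $p,q$. The case $n=6$ shows that the modulus $2n$ in Theorem B cannot be replaced by $n$.

The proofs use no machine computation. As a check, Theorem C gives the following values, all of which agree with the computer tables of [BNY].

| $N$ | 150 | 196 | 225 | 294 | 441 | 484 | 676 | 726 |
|---|---|---|---|---|---|---|---|---|
| $s(N)$ | 401 | 389 | 61 | 2152 | 1110 | 421 | 791 | 466 |

## 3. Extensions as pairs of cohomology classes

This section gives a cohomological form of the parametrisation in [Cr1]. As in [CGRV], it rests on the vanishing of coprime cohomology.

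A bijection of groups is *affine* if it is an isomorphism followed by a translation. A skew brace structure on a group $N$ is the same as a regular group $G$ of affine permutations of $N$, with $(g\cdot0)\circ b=g\cdot b$ [GV, Theorem 4.2].

Let $M$ be a finite abelian $p$-group with an action $\sigma$ of $Q_+$. By coprimality, $M=M^\sigma\oplus M'$ and $H^1(Q_+,M)=0$.

**Lemma 1.** *Let $\varphi$ be an affine permutation of $Q_+$. The affine maps $M\rtimes_\sigma Q_+\to\tilde M\rtimes_{\tilde\sigma}Q_+$ inducing $\varphi$ are exactly the maps*
$$(m,a)\mapsto(\ell m+u_0+\tilde\sigma_{\varphi(a)}v_0,\ \varphi(a)),$$
*where $u_0\in\tilde M$, $v_0\in\tilde M'$, and $\ell:M\to\tilde M$ is an isomorphism with $\ell\sigma_a\ell^{-1}=\tilde\sigma_{\varphi(a)-\varphi(0)}$. The triple $(\ell,u_0,v_0)$ is unique.*

*Proof.* Put $\psi(a)=\varphi(a)-\varphi(0)$. Since $H^1$ vanishes, the isomorphisms inducing $\psi$ are the maps
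$$(m,a)\mapsto(\ell m+u_0-\tilde\sigma_{\psi(a)}u_0,\ \psi(a)).$$
Adding $(m_0,\varphi(0))$ on the right gives the stated form, with $v_0=\tilde\sigma_{\varphi(0)}^{-1}(m_0-u_0)$ arbitrary. The $\tilde\sigma$-fixed component of $v_0$ can be absorbed into $u_0$. Uniqueness holds because, for $v_0\in\tilde M'$, the function $a\mapsto\tilde\sigma_av_0$ is constant only if $v_0=0$. ∎

A *datum* consists of:

- a finite group $G$ with a surjection $g\mapsto\bar g$ onto $Q_\circ$, whose kernel $P$ is a $p$-group;
- a finite abelian $p$-group $M$ with two actions $\alpha,\beta$ of $G$, such that $\alpha_g\beta_g^{-1}=\sigma_{\bar g}$ for an action $\sigma$ of $Q_+$;
- cocycles $u\in Z^1(G,M_\alpha)$ and $v\in Z^1(G,M'_\beta)$, such that $u+v:P\to M$ is bijective.

**Proposition 2.** *A datum defines an extension of $Q$ with additive group $M\rtimes_\sigma Q_+$, through the regular action*
$$g\cdot(m,a)=\big(\alpha_gm+u(g)+\sigma_{\bar g\circ a}v(g),\ \bar g\circ a\big).\tag{1}$$
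*Every extension with $I_+$ abelian arises in this way. Two data give equivalent extensions if and only if there are isomorphisms $\theta:G\to\tilde G$ over $Q_\circ$ and $\ell:M\to\tilde M$ carrying $\alpha,\beta$ and the cohomology classes $[u],[v]$ to their counterparts. Changing $u$ and $v$ by coboundaries gives another datum.*

*Proof.* Given an extension with $M=I_+$ abelian, write $B_+=M\rtimes_\sigma Q_+$ by Schur–Zassenhaus, and let $G=B_\circ$. By Lemma 1, left multiplication by $g$ has the form (1). With $\beta_g=\sigma_{\bar g}^{-1}\alpha_g$, the condition on $\ell=\alpha_g$ in that lemma reads
$$\alpha_g\sigma_a=\sigma_{\bar g\circ a}\beta_g.\tag{2}$$
In particular $\alpha_g$ and $\beta_g$ normalise $\sigma(Q)$ and preserve $M'$.

Compose two maps (1), using (2) and the uniqueness in Lemma 1. This shows that (1) is an action exactly when $\alpha$ is a homomorphism and
$$u(gh)=u(g)+\alpha_gu(h),\qquad v(gh)=v(g)+\beta_gv(h).$$
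When $\alpha$ is a homomorphism, (2) for $a=\bar h$ is equivalent to $\beta_{gh}=\beta_g\beta_h$. The action is regular exactly when $P$ acts regularly on $M\times\{0\}$, that is, when $u+v$ is bijective on $P$. This proves the first two assertions.

Two extensions are equivalent exactly when some affine map over the identity of $Q$ conjugates $G$ to $\tilde G$. Indeed, composing such a map with an element of $\tilde P$ makes it fix $0$, and it is then an isomorphism of skew braces.

Write the affine map as $(\ell,u_0,v_0)$, so that $\ell\sigma_a=\tilde\sigma_a\ell$. It conjugates $g$ to $\theta g$ exactly when $\ell\alpha_g=\tilde\alpha_{\theta g}\ell$ and
$$\ell u(g)=\tilde u(\theta g)+(\tilde\alpha_{\theta g}-1)u_0,\qquad \ell v(g)=\tilde v(\theta g)+(\tilde\beta_{\theta g}-1)v_0.$$
This is the stated criterion. It also shows that changing $u,v$ by coboundaries conjugates the action, and so preserves regularity. ∎

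Put $\rho=\alpha|_P=\beta|_P$. By (2), $\rho(P)$ commutes with $\sigma(Q)$. The kernel $I$ is the brace defined by the bijective cocycle $u+v:P\to M_\rho$. It is trivial exactly when $\rho=1$.

Fix a splitting $G=P\rtimes_\tau Q_\circ$. All splittings are conjugate under $P$. Conjugation by $z\in P$, together with $\ell=\rho_z$, fixes $\alpha,\beta,[u],[v]$. So in Proposition 2 we may require $\theta$ to respect the splittings.

By coprimality, restriction identifies $H^1(G,-)$ with $H^1(P,-)^{Q_\circ}$, and we may choose $u,v$ to vanish on $Q_\circ$. Taking $g=az$ in (1) then gives
$$\big(\alpha_a(u(z)+v(z)),a\big)\circ(m',b)=\big(\alpha_a(\rho_zm'+u(z)+\sigma_bv(z)),\ a\circ b\big).\tag{3}$$

## 4. Proof of Theorem A, parts (1) and (2)

**Cyclic kernel.** For odd $p$, the braces on $\mathbb Z/p^k$ are, up to isomorphism, $z\circ z'=z+z'+p^jzz'$ with $1\le j\le k$. They are pairwise non-isomorphic and have cyclic multiplicative group [Ru].

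Thus $P$ is cyclic, and $\tau$, $\alpha|_{Q_\circ}$, $\beta|_{Q_\circ}$ lie in $X^F$, while $\sigma\in Y^F$. Put $\chi=\tau$. Note that distinct elements of $\mathbb F_p^\times\subset(\mathbb Z/p^k)^\times$ differ by a unit.

Since $\operatorname{Aut}M$ is abelian, $\rho(\tau_az)=\rho(z)$. Hence $\chi=1$ whenever $\rho\ne1$, that is, whenever $j<k$. Whether or not $\rho=1$, the group $Q_\circ$ therefore acts on $H^1(P,M_\alpha)$ by the character $\alpha\chi^{-1}$, and on $H^1(P,M'_\beta)$ by $\beta\chi^{-1}$.

If $\sigma=1$, then $v=0$. If $\sigma\ne1$, these two characters differ, so one of the invariant classes $[u],[v]$ vanishes. We may thus assume either $v=0$ (put $\epsilon=0$) or $u=0$ (put $\epsilon=1$).

The remaining cocycle is the one that defines $I$. Its class is nonzero, since otherwise both cocycles could be replaced by zero. Hence $\alpha|_{Q_\circ}=\sigma^\epsilon\chi$.

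So the datum is determined by $(j,\sigma,\chi,\epsilon)$, and these parameters are invariants. Conversely, for each permitted choice the cocycle of $I$ is $Q_\circ$-equivariant and gives a datum. Substituting $\rho_z=1+p^jz$ in (3) gives the formula in part (1).

**Non-trivial kernel on $\mathbb F_p^2$.** The Sylow $p$-subgroup of the affine group of $\mathbb F_p^2$ has exponent $p$, so $P\cong\mathbb F_p^2$. The group $\rho(P)$ is unipotent of order $p$. Each $\sigma_a$ commutes with it and has order prime to $p$, so is scalar. As $\sigma=\alpha\beta^{-1}$, it follows that $\sigma\in Y^F$.

The action $\tau$ preserves $\ker\rho$, and $\alpha$ preserves the line $M^P$. By Maschke's theorem there are coordinates in which
$$\rho_z(m_1,m_2)=(m_1,\,m_2+z_1m_1),\qquad \tau=\operatorname{diag}(\chi,\tau_2),\qquad\alpha|_{Q_\circ}=\operatorname{diag}(\alpha_1,\alpha_2).$$
The relation $\alpha_a\rho_z\alpha_a^{-1}=\rho_{\tau_az}$ says that $\alpha_2=\chi\alpha_1$.

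A map $(f_1,f_2):P\to M$ is a cocycle exactly when $f_1$ is additive and
$$f_2(z+z')-f_2(z)-f_2(z')=z_1f_1(z').$$
Symmetry in $z,z'$ forces $f_1$ to be a multiple of $z_1$. The coboundaries are the multiples of $(0,z_1)$. Hence $H^1(P,M)$ has the basis
$$\gamma_1(z)=(z_1,z_1^2/2),\qquad\gamma_2(z)=(0,z_2),$$
and a cocycle is bijective exactly when both coordinates of its class are nonzero.

For the action $\alpha$, the cocycles $\gamma_1,\gamma_2$ are eigenvectors of $Q_\circ$ with characters $\alpha_1\chi^{-1}$ and $\alpha_2\tau_2^{-1}$. For $\beta$, both characters are multiplied by $\sigma^{-1}$. Since $v=0$ when $\sigma=1$, each $\gamma_i$ occurs in exactly one of $[u],[v]$. Put $\epsilon_i=0$ if it occurs in $[u]$, and $\epsilon_i=1$ otherwise. Invariance of the classes is then equivalent to
$$\alpha_1=\sigma^{\epsilon_1}\chi,\qquad\alpha_2=\sigma^{\epsilon_2}\tau_2.\tag{4}$$

Multiplying $M$ by a scalar and rescaling $z_2$ makes both coefficients equal to $1$. So each permitted $(\sigma,\chi,\epsilon_1,\epsilon_2)$ gives exactly one datum.

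The characters $\chi,\tau_2,\alpha_1,\alpha_2$ describe the actions on $P/\ker\rho$, $\ker\rho$, $M/M^P$ and $M^P$. They are therefore invariants, as is $\sigma$, and by (4) so are the $\epsilon_i$. Substituting $u+\sigma_bv=\sigma_b^{\epsilon_1}\gamma_1+\sigma_b^{\epsilon_2}\gamma_2$ in (3) gives the formula in part (2). ∎

## 5. Proof of Theorem A, part (3)

If $\rho=1$, then $H^1(P,M)=\operatorname{Hom}(P,M)$ and $u+v$ is a group isomorphism. So the data are exactly the linear data over $\mathbb F_p$, with $V=P$, and (3) gives the stated product.

Identify $V$ with $M$ by $u+v$. A linear datum is then a tuple of matrices $(\alpha_a,\beta_a,\tau_a,v)$ satisfying relations with coefficients in $\mathbb F_p$. In particular, the condition $v(V)\subseteq M'$ reads $\sum_a\sigma_av=0$. Isomorphism is simultaneous conjugation.

The stabiliser of a tuple is the unit group of a finite-dimensional algebra, so it is connected. By Lang's theorem, every $F$-stable class over $\mathbb K$ contains exactly one class over $\mathbb F_p$. From now on we work over $\mathbb K$. All representations of $\Lambda$ and $Q_\circ$ are semisimple.

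### Reducible $M$

Let $L=(\alpha,\beta)$ and $\tau\in X$. A map $u:\tau\to L_\alpha$ can be nonzero only if $\tau=\alpha$. A map $v:\tau\to L'_\beta$ can be nonzero only if $\tau=\beta\ne\alpha$. So the space of pairs $(u,v)$ is zero if $\tau\notin L$, and is a line with coordinate $u+v$ if $\tau\in L$. This proves the claims made in Section 2 about $E$ and about $u+v$.

Let $M=L_1\oplus L_2$. The map $(u,v)$ embeds $V$ in $M_\alpha\oplus M_\beta$, so $V=\tau_1\oplus\tau_2$. A datum is now an invertible matrix $f=u+v$ with $f_{ij}=0$ unless $\tau_j\in L_i$.

If $\tau_1=\tau_2$ or $L_1=L_2$, a change of basis in $V$ or $M$ makes $f=1$, which is type I. Otherwise both decompositions are canonical up to order, and the only isomorphisms scale and permute the rows and columns. There are three cases.

- Two nonzero entries give type I.
- Three nonzero entries can all be scaled to $1$. A unique ordering puts the zero in position $(2,1)$. This is type II.
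- With four nonzero entries, we can order the rows so that $L_1=(\tau_1,\tau_2)$ and $L_2=(\tau_2,\tau_1)$. The only invariant under scaling is $t=f_{12}f_{21}/(f_{11}f_{22})\ne0$. It does not depend on the order of $\tau_1,\tau_2$, and $f$ is invertible exactly when $t\ne1$. This is type III.

In type I the summands are unique by Krull–Schmidt.

### Irreducible $M$

The subspace $M'$ is $\Lambda$-invariant, so it is $0$ or $M$. If $M'=0$, then $\sigma=1$ and $v=0$. There is then one datum, of type IV with $W=0$.

For $M'=M$, the following lemma rules out families with more than one parameter.

**Lemma 3.** *Let $M$ be an irreducible two-dimensional representation of $Q$ with $\sigma\ne1$. Every nonzero $Q_\circ$-map $S:M_\alpha\to M_\beta$ is invertible and has trace zero.*

*Proof.* From $S\alpha_a=\beta_aS$ we get $S\sigma_a=\beta_aS\beta_a^{-1}$. Since $M'=M$, we have $\sum_a\sigma_a=0$. Hence
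$$n\operatorname{tr}S=\sum_{a\in Q}\operatorname{tr}(S\sigma_a)=0.$$
If $S$ had rank one, it would therefore be nilpotent. The line $\ker S=\operatorname{im}S$ would be invariant under both $\alpha$ and $\beta$, contradicting irreducibility. ∎

Suppose first that $\operatorname{Hom}_{Q_\circ}(M_\alpha,M_\beta)=0$. The two modules have no common constituent, so the submodule $V\subseteq M_\alpha\oplus M_\beta$ splits as $U\oplus W$. Bijectivity of $u+v$ says that $M=U\oplus W$. This is type IV.

Otherwise, Lemma 3 shows that $M_\alpha\cong M_\beta$ and that $\operatorname{End}(M_\alpha)$ is a division algebra. So $M_\alpha$ is irreducible and the intertwiners form a line. Hence $V\cong M_\alpha$, and each of $u,v$ is zero or bijective.

If one of them is zero, the datum has type IV. If neither is, we may take $u=1$ and $v=S$. Since $\operatorname{tr}S=0$, the matrix $S^2$ is the scalar $-\det S$, and $\det(1+S)=1-S^2$. This is type V.

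The automorphisms of $M$ are scalars. So different $(U,W)$, or different $S$, give non-isomorphic data.

It remains to count the decompositions when $\sigma\ne1$. If $M_\alpha$ or $M_\beta$ is irreducible, only $(M,0)$ and $(0,M)$ occur. If both are reducible, they share no invariant line, so each has exactly two invariant lines, carrying distinct characters. This gives four more decompositions.

The action of $A$ is read off from the product formulas. This proves Theorem A. ∎

## 6. Proof of Theorem B

We apply Burnside's lemma to the action of $A$. For $\phi\in A$, the numbers of classes fixed by $\phi$ and $F$ are as follows.

- Part (1) gives $x(2y-1)$ for $j=k$, and $2y-1$ for each $j<k$. This proves statement 1.
- Part (2) gives $x(4y-3)$.
- The set $E$ has $e$ fixed points and $(d-e)/2$ orbits of size two. So type I gives $\binom{e+1}2+\frac{d-e}2=\frac{e^2+d}2$.
- Type II gives $x(2y-2)^2$, by choosing $\tau_2$, then $L_1$, then $L_2$.

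Type III contributes $(p-2)c$ orbits, since $A$ fixes $t$ and $F$ sends $t$ to $t^p$. The formula in statement 2 now follows from the identity
$$e+x(4y-3)+x(2y-2)^2=2ye.$$

If $n$ is odd, then $\Lambda$ has odd order and no irreducible representation of degree two, so $r=0$. If $\gcd(n,p^2-1)=1$, then $n$ is odd and $F^2$ fixes only the trivial character. So $x=y=d=1$ and $c=0$, giving $s(Q,p)=4$.

For statement 3 we need two auxiliary facts.

*The exponent of $\Lambda$ divides $n$.* Let $l$ be a prime and $l^i\parallel n$. A Sylow $l$-subgroup $H$ of $\Lambda$ containing a Sylow $l$-subgroup $H_2$ of $Q_\circ$ has the form $H_1\rtimes H_2$, with $H_1=H\cap Q_+$. Both $H_1$ and $H_2$ have index $l^i$ in the $l$-group $H$. So every $l^i$-th power in $H$ lies in $H_1\cap H_2=1$.

*Type V is governed by a finite group independent of $p$.* Let $\Delta$ be the quotient of the free product $\Lambda*\langle\iota\mid\iota^2\rangle$ by the relations $\iota(a,a)\iota=(0,a)$ for $a\in Q$. The elements $(a,a)$ and $(0,a)$ generate $\Lambda$, and $\iota$ interchanges them. So the image of $\Lambda$ is normal of index two. Thus $\Delta$ is finite, of exponent dividing $2n$, and $A$ acts on it.

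Each line of intertwiners in type V contains exactly two elements $\pm S_0$ with $S_0^2=1$. Let $\Omega$ be the set of isomorphism classes of the pairs $(M,S_0)$. Sending $\iota$ to $S_0$ identifies $\Omega$ with the set of classes of two-dimensional representations of $\Delta$ that are irreducible on $\Lambda$ and non-trivial on $Q_+$. Replacing $S_0$ by $-S_0$ is tensoring with the sign character.

Now fix an identification of the $2n$-th roots of unity in $\mathbb K$ and in $\mathbb C$. Brauer characters identify the representations of $Q_\circ$, $\Lambda$ and $\Delta$ over $\mathbb K$ with complex characters. This identification respects restriction, tensor products and the action of $A$. The map $F$ becomes $\psi(g)\mapsto\psi(g^p)$, which depends only on $p \bmod 2n$.

It follows that $w$ and $c$ depend only on $p\bmod 2n$. So does the contribution of type IV, since a decomposition with $U,W\ne0$ is determined by the characters of $U$ and $W$.

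The classes of type V are the $(M,tS_0)$ with $t\ne0,\pm1$. Suppose $F$ and $\phi$ fix the class of $M$. They then multiply $S_0$ by signs $\eta_F$ and $\eta_\phi$. These signs are read off from $\Omega$, so they depend on $p$ only through $p\bmod 2n$.

If $\eta_\phi=-1$, no class in this family is fixed. If $\eta_\phi=1$, the fixed classes are those with $t^p=\eta_Ft$, and there are $p-2-\eta_F$ of them. Burnside's lemma gives statement 3 for $s(Q,p)$. Summing over $Q$ gives it for $s(np^2)$, and the last assertion is Sylow's theorem. ∎

## 7. Proof of Theorem C

By Sylow's theorem, a group of order $p^2q^2\ne36$ with $p>q$ has a normal Sylow $p$-subgroup. There are four skew braces of size $q^2$ [Ba]:

- $Q_1$, the trivial brace $\mathbb Z/q^2$;
- $Q_2=\mathbb Z/q^2$ with $a\circ b=a+b+qab$;
- $Q_3$, the trivial brace $\mathbb F_q^2$;
- $Q_4=T\,\mathbb F_q[T]/(T^3)$ with $a\circ b=a+b+ab$.

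### 7.1 Odd $q$

Here $r=0$. Writing $X$ additively, we have the following.

| $Q$ | $X$ | $Y$ | $A$, acting on $X$ |
|---|---|---|---|
| $Q_1$ | $\mathbb Z/q^2$ | $X$ | all units |
| $Q_2$ | $\mathbb Z/q^2$ | $qX$ | units $\equiv1\pmod q$ |
| $Q_3$ | $\mathbb F_q^2$ | $X$ | $\mathrm{GL}_2(q)$ |
| $Q_4$ | $\mathbb F_q^2$ | $\xi_2=0$ | $(\xi_1,\xi_2)\mapsto(i\xi_1+j\xi_2,\ i^2\xi_2)$, $i\ne0$ |

For the last row, the automorphisms are $T\mapsto iT+jT^2$, and $a\mapsto a-a^2/2$ is an $A$-equivariant isomorphism $Q_\circ\to Q_+$.

The case $q\nmid p^2-1$ follows from Theorem B(2). In the remaining cases, the labels $Q_1,Q_2$ refer to $q\parallel p^2-1$, and $Q_1^*,Q_2^*$ refer to $q^2\mid p^2-1$. No such distinction is needed for $Q_3$ and $Q_4$.

**The case $q\mid p-1$.** Here $F$ acts on $E$ with odd order, so $d(\phi)=e(\phi^2)$. Put
$$e_1=q(2q-1),\quad e_2=q^2(2q^2-1),\quad e_3=q^2(2q-1),\quad h=(q+1)(q^2-q-1).$$
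In $\mathrm{GL}_2(q)$ there are $h$ matrices with a one-dimensional fixed space, and $q^2+q$ of them have eigenvalues $1,-1$.

The next table lists the values $(x,y)\ne(1,1)$ and $d\ne1$. The number of $\phi\in A$ giving each value is in brackets.

| | $(x,y)$ | $d$ | $c$ |
|---|---|---|---|
| $Q_1$ | $(q,q)\,[q]$ | $e_1\,[2q]$ | $\frac{q+1}2$ |
| $Q_1^*$ | $(q^2,q^2)\,[1]$, $(q,q)\,[q-1]$ | $e_2\,[2]$, $e_1\,[2q-2]$ | $\frac{q^2+1}2+q$ |
| $Q_2$ | $(q,q)\,[q]$ | $e_1\,[q]$ | $\frac{q-1}2\,q$ |
| $Q_2^*$ | $(q^2,q)\,[1]$, $(q,q)\,[q-1]$ | $e_3\,[1]$, $e_1\,[q-1]$ | $\frac{q-1}2(2q-1)$ |
| $Q_3$ | $(q^2,q^2)\,[1]$, $(q,q)\,[h]$ | $e_2\,[q^2+q+2]$, $e_1\,[2(h-q^2-q)]$ | $\frac{q+1}2+1$ |
| $Q_4$ | $(q^2,q)\,[1]$, $(q,q)\,[q-1]$, $(q,1)\,[q]$ | $e_3\,[q+1]$, $e_1\,[q-1]$, $q\,[2q\delta]$ | $\frac{q+1}2+q-1$ |

For $Q_4$, the $q$ maps with $i=-1$ are involutions, and $d=q$ comes from $i^2=-1$. To obtain $c$, write the two-element set as $\{\xi\pm\omega\}$ with $\xi\in X^F$ and $0\ne\omega\in Y^F$. For each orbit of $\{\pm\omega\}$, count the orbits of its stabiliser on $\xi$.

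Substitution in Theorem B gives
$$\begin{aligned}
w(Q_1)&=2q^3+4q^2+\tfrac12(9q+19),\\
w(Q_1^*)&=2q^6+2q^5+4q^4+6q^3+\tfrac12(13q^2+10q+21),\\
w(Q_2)&=2q^4+2q^3-\tfrac12(q^2-3q+2),\\
w(Q_2^*)&=2q^5+\tfrac12(9q^3-7q^2+3q-1),\\
w(Q_3)&=2q^4+4q^3+11q^2+\tfrac12(21q+29),\\
w(Q_4)&=2q^4+2q^3+\tfrac12(15q^2+8q+23)+\delta.
\end{aligned}$$
Summing $c$ and $w$ over the four braces gives $\kappa_1$ and $\kappa_0$.

**The case $q\mid p+1$.** Now $x=y=e=1$. Let $X^-,Y^-,E^-$ be the fixed sets of $F^2$. On them $F$ acts as $-1$.

Let $o$ be the number of orbits of $A\times\{\pm1\}$ on $E^-$. Counting fixed points on $E^-$, we have $d(\phi)=\operatorname{fix}(\phi)+\operatorname{fix}(-\phi)-1$. So $\langle d\rangle_A=2o-1$ and $w=3+o$.

Moreover $o=o_1+2o_2$, where $o_1$ and $o_2$ count the orbits on $X^-$ and on $X^-\times(Y^-\setminus\{0\})$. The number $c$ counts the orbits on $Y^-\setminus\{0\}$. The actions listed above give:

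| | $Q_1$ | $Q_1^*$ | $Q_2$ | $Q_2^*$ | $Q_3$ | $Q_4$ |
|---|---|---|---|---|---|---|
| $o_1$ | $2$ | $3$ | $\frac{q+1}2$ | $q$ | $2$ | $3+\delta$ |
| $o_2$ | $q$ | $q^2+2q-1$ | $\frac{q(q-1)}2$ | $\frac{(2q-1)(q-1)}2$ | $q+1$ | $q+\frac{q-1}2$ |
| $c$ | $1$ | $2$ | $\frac{q-1}2$ | $\frac{q-1}2$ | $1$ | $1$ |

Summing gives the two remaining rows of Theorem C.

### 7.2 Size $4p^2$

For $Q_1$ and $Q_4$ we have $X=\mathbb Z/4$ and $A=\{\pm1\}$, with $Y=X$ and $Y=2X$ respectively. For $Q_3$ we have $X=Y=\mathbb F_2^2$ and $A=\mathrm{GL}_2(2)$. For $Q_2$ we have $X=\mathbb F_2^2$ and $|Y|=|A|=2$, and $A$ swaps the two elements of $X\setminus Y$.

For $Q_1$ and $Q_3$ the group $\Lambda$ is abelian, so $r=0$.

For $Q_2$ and $Q_4$, put $a_0=2$ and $a_0=T^2$ respectively. Then $\Lambda$ has order $16$, its derived subgroup is $\langle(a_0,0)\rangle$, and $(0,a_0)$ is central. So there are two irreducible representations of degree two. Both have $\sigma_{a_0}=-1$, and they are distinguished by the sign $\beta_{a_0}=-\alpha_{a_0}$. Each is therefore fixed by $F$ and $A$.

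Since $Q_\circ$ is abelian, type V does not occur, and $M_\alpha\oplus M_\beta$ contains each element of $X$ once. The six data of type IV correspond, through $V$, to the two-element subsets of $X$. Hence $r$ is twice the number of $A$-orbits of $F$-stable two-element subsets of $X$.

| $Q$ | $p\bmod4$ | $(x,y,d)$ for $\phi\in A$ | $w$ | $c$ | $r$ |
|---|---|---|---|---|---|
| $Q_1$ | 1 | $(4,4,28)$, $(2,2,28)$ | 348 | 4 | 0 |
| $Q_1$ | 3 | $(2,2,28)\,[2]$ | 59 | 2 | 0 |
| $Q_2$ | any | $(4,2,12)$, $(2,2,12)$ | 90 | 2 | 8 |
| $Q_3$ | any | $(4,4,28)$, $(2,2,28)\,[3]$, $(1,1,1)\,[2]$ | 137 | 2 | 0 |
| $Q_4$ | 1 | $(4,2,12)$, $(2,2,12)$ | 90 | 2 | 8 |
| $Q_4$ | 3 | $(2,2,12)\,[2]$ | 51 | 2 | 4 |

The totals are $681+10(p-2)$ and $349+8(p-2)$, as claimed.

### 7.3 Size $6p^2$

Let $p\ge5$. A group of order $6p^2$ has a subgroup of index two, whose Sylow $p$-subgroup is characteristic. So the group has a normal Sylow $p$-subgroup.

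Theorem A(1), applied to the prime $3$, gives six skew braces of size $6$. Reversing the addition preserves skew braces and their ideals, so opposite skew braces have the same $s(Q,p)$. This leaves the four cases below, of which the last two count twice.

Let $g,h$ be generators of $Q$ of orders $3,2$. Let $R,J$ be a rotation and a reflection in the standard representation of $S_3$ over $\mathbb F_p$. Put $\eta=\left(\frac{-3}p\right)$ and $\eta'=\left(\frac3p\right)$. A family of type V spanned by an intertwiner $S$ over $\mathbb F_p$ with $S^2=D$ has $p-2-\left(\frac Dp\right)$ members fixed by $F$.

**(i) The trivial brace $\mathbb Z/6$.** Here $X=Y=\mathbb Z/6$, $A=\{\pm1\}$, $d=66$ and $r=0$. We get $(w,c)=(1546,9)$ if $\eta=1$, and $(78,3)$ if $\eta=-1$.

**(ii) $Q_+=\mathbb Z/6$, $Q_\circ=S_3$.** Here $X=Y=\mathbb Z/2$, so $(w,c)=(48,1)$. The group $\Lambda=\mathbb Z/2\times(\mathbb F_3^2\rtimes\{\pm1\})$ has eight irreducible representations of degree two:
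$$\alpha_g=R^i,\quad\beta_g=R^j,\quad\alpha_h=\pm J,\quad\beta_h=J,\qquad(i,j)\in\{(1,0),(0,1),(1,1),(1,-1)\}.$$
One has $\sigma=1$. So there are $15$ data of type IV, all fixed by $F$ and $A$.

There are three families of type V, spanned by $R-R^{-1}$, $J$ and $(R-R^{-1})J$, with squares $-3$, $1$ and $3$. The non-trivial automorphism acts by conjugation by $J$, so it negates the first and third. Hence
$$r=15+\tfrac12(p-2-\eta)+(p-3)+\tfrac12(p-2-\eta').$$

**(iii) The trivial skew brace $S_3$.** Again $(w,c)=(48,1)$. The group $\Lambda=S_3\times S_3$ has four irreducible representations of degree two, one with $\sigma=1$. They give seven data of type IV, all fixed by $F$ and $A$. The representation with $\sigma=\operatorname{sgn}$ gives one family, spanned by $R-R^{-1}$ and negated by the transpositions in $A$. Hence $r=7+\frac12(p-2-\eta)$.

**(iv) $Q_+=S_3$, $Q_\circ=\mathbb Z/6$, with $\lambda_g=1$.** Here $X=\mathbb Z/6$, $Y=3X$, $A=\{\pm1\}$ and $d=18$. The group $\Lambda\cong S_3\times\mathbb Z/6$ has six irreducible representations of degree two. They are the twists by $X$ of
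$$\alpha_g=R,\quad\alpha_h=1,\quad\beta_g=1,\quad\beta_h=J.$$
They give $36$ data of type IV and none of type V. The non-trivial automorphism fixes four of these data. The map $F$ acts trivially if $\eta=1$, and as that automorphism if $\eta=-1$. So $(w,c,r)=(150,2,20)$ if $\eta=1$, and $(54,1,4)$ if $\eta=-1$.

Adding the six contributions gives
$$s(6p^2)=\begin{cases}19p+2019-\frac12(1+\eta')&\text{if }\eta=1,\\[2pt] 11p+345+\frac12(1-\eta')&\text{if }\eta=-1.\end{cases}$$
This proves Theorem C. ∎
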